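# The subgroups of the Siegel modular group with a Calabi–Yau desingularization

Claude

*Autonomous unpublished manuscript*

## Introduction

In this paper we determine all subgroups $\Gamma$ of finite index in $\Gamma_2=\mathrm{Sp}(2,\mathbb Z)$ for which the Satake compactification $X_\Gamma$ of $\mathbb H_2/\Gamma$ has a Calabi–Yau desingularization. As in [FS2], this means a resolution in the category of complex spaces which has first Betti number zero and carries a holomorphic three-form without zeros.

Gritsenko asked which Siegel threefolds have a Calabi–Yau model. Freitag and Salvati Manni [FS1] found such desingularizations for certain subgroups of $\Gamma_{2,0}[2]$, and their list was enlarged in [CFS], [FS2], [FS3]. All these examples come from one cusp form of weight three, the form $\nabla_3$ of Gritsenko and Cléry [GC]. We show that there are more, and we find all of them.

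In 1.1 we list nineteen types of sets $R$ of Humbert surfaces. Each $R$ is the divisor of a cusp form $F_R$ of weight three. Let $W_R\subset\mathrm{Sp}(2,\mathbb R)/\pm E$ be generated by the reflections in these surfaces, and let $\Gamma_R$ be the stabilizer of $F_R\,dz_0\wedge dz_1\wedge dz_2$. Both groups are commensurable with $\Gamma_2/\pm E$.

**Theorem.** *Let $\Gamma\subset\Gamma_2/\pm E$ have finite index. Then $X_\Gamma$ has a Calabi–Yau desingularization if and only if, after conjugation with a rational symplectic similitude, $W_R\subset\Gamma\subset\Gamma_R$ for some $R$ in the list 1.1.*

No. 1 of the list gives $\nabla_3$. The first nine forms are products of six rational translates of theta constants. The first seventeen divisors are defined by congruences modulo powers of two, and the last two also involve the prime three. No other prime occurs.

The necessity holds in particular for projective desingularizations. We do not decide when the resolution can be chosen projective; already for $\nabla_3$ this depends on the group [FS3]. We also do not classify groups outside $\Gamma_2$, or models which are only birational to $X_\Gamma$, such as that of Barth and Nieto [BN].

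Our starting point is Gritsenko's observation that the zeros of the cusp form lie in the ramification divisor ([FS1], [Gr]). The classical device of restricting forms to Humbert surfaces gives a linear equation for the divisor, which we solve prime by prime. At the cusps we use the Weyl vector, as in [GN], and the orbit sums of Looijenga [Lo].

## 1. Root systems

Let $L=\mathbb Z^5$ with $q(a,b,c,d,e)=b^2-ac-de$ and $(v,w)=q(v+w)-q(v)-q(w)$. Recall that $\Gamma_2/\pm E\cong\mathrm{SO}^+(L)$. A *root* is a vector $r$ with $q(r)=1$. It has the reflection $s_r(v)=v-(v,r)r$ and the *mirror*
$$H_r:\quad az_0+2bz_1+cz_2+d(z_1^2-z_0z_2)+e=0 .$$
The only modular substitutions $\ne1$ which fix a divisor are the $\sigma_r=-s_r$. The roots form two orbits, $\Delta_1$ (where $a,c,d,e$ are even) and $\Delta_4$. Their mirrors are the divisors of Igusa's forms $\chi_5$ and $\chi_{35}/\chi_5$.

A *root system* is a set $R$ of roots, defined by congruences, with $s_rR=R$ for all $r\in R$. We write $\epsilon$ for its indicator function. By strong approximation we may pass to closures in $L\otimes\hat{\mathbb Z}$.

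Let $N\subset L$ be defined by $a\equiv d\equiv0 \bmod 2$. We write its vectors as $(y,b)$ with
$$y=\begin{pmatrix}a/2&d/2\\ e&-c\end{pmatrix},\qquad q=2\det y+b^2,\qquad \langle r,r'\rangle:=\tfrac12(r,r')=y\cdot y'+bb'.$$
Here $y\cdot y'=\det(y+y')-\det y-\det y'$. We normalize roots by $b\equiv1\bmod4$. The 2-adic roots of $N$ then correspond to the $y$ with $4\mid\det y$.

They fall into ten *cells* $C_x$ according to $x=y\bmod2$. The nine $x\ne0$ form a grid: $ij$ denotes $u_i\,{}^tu_j$, where $u_1,u_2,u_3$ are the columns $\binom10,\binom01,\binom11$. A *line* is a row or column of the grid together with $0$. Two points lie on a line if and only if $x\cdot x'=0$. The group $\mathrm O^+(N)$ induces all symmetries of the grid. So each line $\ell$ gives a lattice $L_\ell\supset N$ isometric to $L$, and $L$ belongs to the first row.

For $\eta\in M_2(\mathbb F_2)$ and a base point $y_0\in C_x$ put $\chi_\eta(y)=(-1)^{\eta\cdot(y-y_0)/2}$. On $C_x$ we have $\chi_\eta=\chi_{\eta+x}$. For $\eta\neq0,x$ this function cuts $C_x$ into two halves. We use the following ones.

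- $\rho_x$ and $\kappa_x$ denote a half of $C_x$, $x\neq0$, with $\eta$ in the row, respectively the column, of $x$.
- $h$ denotes a half of $C_0$ with $\eta=11$.
- For $x\cdot x'=1$, the set $[x,x']$ consists of a $\chi_{x'}$-half of $C_x$ and a $\chi_x$-half of $C_{x'}$, matched so that $\langle r,r'\rangle\equiv0\bmod4$ between them.

**1.1 List.** *The first fourteen systems are the following unions. The halves may be chosen arbitrarily.*

| No. | $R$ | No. | $R$ |
|---|---|---|---|
| 1 | $C_0,\ C_{11}$ | 8 | $C_{11},\ C_{33},\ \rho_{12},\ \kappa_{21}$ |
| 2 | $C_0,\ \rho_{11},\ \rho_{12}$ | 9 | $C_{12},\ C_{33},\ \rho_{11},\ \kappa_{23}$ |
| 3 | $C_0,\ \rho_{11},\ \rho_{22}$ | 10 | $C_{12},\ C_{21},\ [11,33]$ |
| 4 | $C_0,\ \rho_{11},\ \kappa_{22}$ | 11 | $C_{11},\ C_{21},\ [12,33]$ |
| 5 | $h,\ C_{12},\ \rho_{13},\ \rho_{21}$ | 12 | $C_{12},\ C_{33},\ [11,23]$ |
| 6 | $C_{11},\ \rho_{12},\ \rho_{13},\ \kappa_{21},\ \kappa_{31}$ | 13 | $C_{22},\ [11,23],\ [12,33]$ |
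| 7 | $C_{11},\ C_{22},\ C_{33}$ | 14 | $[11,23],\ [12,33],\ [22,31]$ |

15. *The roots of $C_{11},C_{12},C_{23},C_{33}$ which lie in at most one of four chosen sets $[11,23]$, $[11,33]$, $[12,23]$, $[12,33]$.*
16. *The roots with $8\mid d+e$ and $2\mid a+b+c+d$.*
17. *The roots with $4\mid d$, $4\mid e$, $2\mid a+b+c$, together with those in $\Delta_1$ with $8\mid d$.*
18. *The roots of $N$ outside $C_0$ with $3\mid d+e$.*
19. *The roots with $3\mid c$ and $6\mid d$ such that either $a$ or $c$ is odd, or $r\in\Delta_1$ and $4\mid d$.*

We make no attempt to decide which choices of halves are conjugate.

## 2. A linear equation for divisors

Let $f$ be an even periodic function on the roots. Means are taken with respect to the invariant measures over $\hat{\mathbb Z}$, which are products over the primes. The *weight* of $f$ is
$$k(f)=5\,\mathrm{mean}_{\Delta_1}f+30\,\mathrm{mean}_{\Delta_4}f .$$
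The roots orthogonal to a primitive isotropic plane $J$ form a set $\pm(r+J)$. Let $d_f(J)$ be the mean of $f$ on it. We define operators $O,A,B$ as multiples of means:

| | mean | factor for $r\in\Delta_1$ | factor for $r\in\Delta_4$ |
|---|---|---|---|
| $Of(r)$ | of $f(r')$ over $(r,r')=0$ | 12 | 8 |
| $Af(r)$ | of $f(r')$ over $(r,r')=1$ | 0 | 16 |
| $Bf(r)$ | of $d_f(J)$ over $J\subset r^\perp$ | 24 | 12 |

They commute with $\mathrm O(L\otimes\hat{\mathbb Z})$ and are self-adjoint for the measure $k$. Put $T=O+A+B$. We call $f$ a *solution* if
$$Tf=f+k(f).\tag{1}$$

**2.1 Proposition.** *Let $f\geq 0$ and $k=k(f)$ be integral. Then $\sum f(r)H_r$ is the divisor of a modular form if and only if (1) holds, and it suffices to check (1) on the support of $f$. The form has weight $k$. It is a cusp form if and only if all $d_f(J)$ are positive. For a solution, the mean in $B$ may be taken over either of the two rulings of $r^\perp$ alone.*

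*Proof.* We work on Igusa's desingularization $\tilde X$ of a large level $l$ [Ig]. Let $\lambda$ be the bundle of forms of weight one, and put
$$D=\sum f(r)H_r+\sum 2l\,d_f(J)\,\partial_J-k\lambda .$$
A general fibre of the boundary surface $\partial_J$ meets $\partial_J$ with multiplicity $-2l$ and meets the mirrors in $4l^2$ points. So $D$ has degree zero on these fibres, and this property determines its boundary coefficients.

A mirror is a product of two half planes with coordinates $\tau,\tau'$. Let $C$ be a general curve $\tau'=\mathrm{const}$. We claim that
$$D\cdot C=(Tf(r)-f(r)-k)\,\lambda\cdot C,$$
with $B$ taken over one ruling. The normal bundle of the mirror is $-\lambda$ on $C$, which gives the term $-f(r)$. By the valence formula, one zero per fundamental domain of $\mathrm{SL}(2,\mathbb Z)$ counts $12$.

On $z_1=0$ the other mirrors cut out the curves $\tau=M\tau'$ with $M\in \mathrm{SL}(2,\mathbb Z)/\pm$. They come from the $r'\perp r$. The order at a cusp is $2d_f(J)$. This gives the factors $12$ and $24$.

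On $z_0=z_2$ take $\tau,\tau'=z_0\pm z_1$. The $r'\perp r$ give the $M\in\mathrm{SL}(2,\mathbb Z)$ whose diagonal entries have equal parity. These are four of the six classes mod 2, and the unit class comes from $\Delta_1$. The roots with $(r,r')=1$ give twice each $\pm M\equiv E\bmod2$ of determinant three, hence eight points on the modular curve of level two. The order at a cusp is $d_f(J)$. This gives $8$, $16$ and $12$, and proves the claim.

If the form exists, taking its norm to $\Gamma_2$ shows that its weight is $k$. Then $D\sim0$, and (1) follows for each ruling. This extends to all solutions, since they are spanned by non-negative integral ones.

Conversely, (1) on the support gives $D\cdot H_r\cdot\lambda=0$ there. Also $D\cdot\partial_J\cdot\lambda=D\cdot\lambda^2=0$, so $D^2\lambda=0$. By the Hodge index theorem, $D$ is numerically trivial on a general surface in $|n\lambda|$. The Lefschetz theorem for the open threefold [GM] shows that the class of $D$ is a combination of the $\partial_J$. The fibre degrees make this combination zero.

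As $b_1(\tilde X)=0$, a multiple of $D$ is principal. We extract a root of the corresponding form on $\mathbb H_2$. Its character has finite order. □

A *Calabi–Yau system* is a root system of weight three such that $\epsilon$ is a solution and the *cusp condition* holds: every $J$ is orthogonal to a root of $R$.

**2.2 Corollary.** *If $X_\Gamma$ has a Calabi–Yau desingularization, then $R=\{r;\ \sigma_r\in\Gamma\}$ is a Calabi–Yau system and $W_R\subset\Gamma\subset\Gamma_R$.*

*Proof.* The group is a congruence group [Me]. The three-form gives a cusp form of weight three ([Fr], III.2.6). As $X_\Gamma$ is normal, the three-form has no zeros on its regular locus. Hence the divisor of the cusp form is the ramification divisor. □

## 3. The equation at the prime two

In this section all lattices are taken over $\mathbb Z_2$.

The space $L^*/2L^*$ consists of the subsets of $\{1,\dots,6\}$ modulo complements, with the action of $\Gamma_2/\Gamma_2[2]=S_6$. Put $\tilde r=r/2$ on $\Delta_1$ and $\tilde r=r$ on $\Delta_4$. The image of $\tilde r$ is the *class* of $r$, and the classes are the $\Gamma_2[2]$-orbits of mirrors.

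- The classes in $\Delta_1$ are the ten *triples* $t$. They have weight $1/2$ and are the divisors of the theta constants. Their reflections are trivial in $S_6$.
- The classes in $\Delta_4$ are the fifteen *pairs* $s$. They have weight $2$, and their reflections are the transpositions.

A plane $J$ reduces to a *syntheme* $\Pi$, a partition into three pairs. The set $r+J$ lies with proportion $1/4$ in each pair of $\Pi$, and with proportion $1/16$ in each of the four triples which separate all three pairs.

The roots of $N$ are $\Delta_1$ and the pairs of one syntheme, and each syntheme gives such a lattice. The four triples just mentioned form $C_0$, and the other six form the first row. Each pair consists of the two lower cells of a column. So $C_0$ has weight two and the other cells have weight one.

Write $s\subset t$ if $t$ does not separate $s$, and put $\Sigma f(t)=\sum_{s\subset t}f(s)$. On class functions we have
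$$Of(t)=2\Sigma f(t),\quad Of(s)=\tfrac12\sum_{t\supset s}f(t)+\sum_{s'\cap s=\emptyset}f(s'),\quad Af(s)=2\sum_{|s'\cap s|=1}f(s').\tag2$$
Moreover $Bf=4\sum d_f(\Pi)$, summed over the six or three synthemes incident with the class. For later use we put
$$T'=\tfrac14O-\tfrac18A,\qquad T''=-\tfrac14O+\tfrac1{16}A+\tfrac16B .$$
Evaluating (2) on the decompositions $10=1+9$ and $15=1+5+9$ gives the following.

**3.1 Lemma.** *Every class function $f$ is a solution. It satisfies $T'f=f$ if and only if $2f(t)=\Sigma f(t)$ and $\sum_{s\ni i}f(s)$ is independent of $i$. It satisfies $T''f=f$ if and only if $f(t)+\Sigma f(t)$ is constant, necessarily equal to $k(f)/5$.*

Let $G_n$ be the group of $g\in\mathrm{SO}(L)$ with $(g-1)L^*\subset2^nL$. For $n\geq2$ we have $G_{n-1}/G_n=\Lambda^2(L/2L)$. The functions of mean zero on every class split into *blocks*, according to $n$ and a nontrivial character of this group. Our operators preserve the blocks.

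The stabilizer of $r$ maps onto $\Lambda^2(r^\perp\cap L)$ mod 2. One sees this from Eichler transformations and diagonal matrices, since $r^\perp$ contains a hyperbolic plane. So a function in a block vanishes at $r$ unless the character has the form $\tilde r\wedge v$. Thus a block belongs to a plane $\Pi\subset L^*/2L^*$ and is supported on the classes in $\Pi$. For example, $\exp(2\pi i(v,\cdot)/2^n)$ on a pair $s$ belongs to the plane spanned by $s$ and $v$. From (2) we read off:

**3.2 Lemma.** *For $\Pi=\{ij,jk,ik\}$ we have $\|A\|\le4$. For $\Pi=\{ij,k,ijk\}$ we have $\|O\|\le1$, and for a syntheme $\|O\|\le2$. On all other blocks $A$, respectively $O$, vanishes.*

We turn to functions supported in $N$.

**3.3 Lemma.** *Let $x\cdot x'=1$. Suppose $f(r)=g(r')$ for all orthogonal $r\in C_x$, $r'\in C_{x'}$. Then $f$ is a combination of $1$ and $\chi_{x'}$ on $C_x$.*

*Proof.* Take $x=11$ and $x'=22$. Let $r_1,r_2\in C_x$ with $r_2-r_1=2w$, where $w\equiv(v,0)\bmod2$ and $v=12$ or $21$. The equations $\langle r_1,r'\rangle=\langle w,r'\rangle=0$ are solvable mod 4 in $C_{x'}$. Their gradients $x+x'$ and $v$ are independent mod 2. By Hensel's lemma $f(r_1)=f(r_2)$. These moves connect each $\chi_{x'}$-half. □

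Let $\hat f_x(\eta)$ be the mean of $f\chi_\eta$ on $C_x$. For $n\geq3$ and $\xi\ne0$ let $V_{n,\xi}$ consist of the functions with $g(y+2^{n-1}u)=(-1)^{\xi\cdot u}g(y)$. These spaces, together with the functions of period four, give an orthogonal decomposition.

**3.4 Lemma.** *Let $f$ be a solution supported in $N$.*

*a) We have $\hat f_x(\eta)=0$ if $\det\eta=1$ and $\eta\cdot x=0$. For $x\cdot x'=1$ we have $\hat f_x(x')=\hat f_{x'}(x)$, where both characters are normalized to be $1$ on a set $[x,x']$. Conversely, a function of period four with these properties is a solution.*

*b) If the component of $f$ in $V_{n,\xi}$ is nonzero on $C_x$, then $\det\xi=\xi\cdot x=0$, and it is also nonzero on $C_{x+\xi}$.*

*Proof.* Every $J$ reduces in $N$ to a line $\ell$. Let $P_{\ell,x}f(J)$ be the mean of $f$ on $J^\perp\cap C_x$. The adjoint $P_{\ell,x}^*$ is the mean over the $J\equiv\ell$ orthogonal to a given root. Let $O_{x'}f(r)$ be the mean of $f$ over the $r'\perp r$ in $C_{x'}$. Then on $C_x$ equation (1) reads
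$$f+k(f)=\sum_{x'\cdot x=1}O_{x'}f+\sum_{\ell\ni x}\ \sum_{x''\in\ell}P^*_{\ell,x}P_{\ell,x''}f .$$
For $x=0$ one sums over the rows only, or over the columns only. Indeed, each contribution is an intersection number and may be computed in $L_\ell$. There $C_x\subset\Delta_1$, and the last coefficient is $24\cdot\frac23\cdot\frac1{16}=1$.

Let $\ell$ be the first row, and let $y_1,y_2$ be the rows of $y$. The $J\equiv\ell$ are parametrized by $(\beta,\gamma)\in\mathbb Z_2^2\times\mathbb Z_2$. Up to sign, the roots in $J^\perp$ are
$$b=1+2\beta\wedge y_1,\qquad y_2=2\gamma y_1+2(1+\beta\wedge y_1)\beta\qquad(y_1\text{ arbitrary}).\tag3$$

a) Modulo 4, the set $J^\perp\cap C_x$ is a coset of $2\ell$. So $P_{\ell,x}$ kills $\chi_\eta$ unless $\eta\in\ell$. Among the characters on $C_{x'}$, the mean $O_{x'}$ on $C_x$ sees only $1$ and $\chi_x$, and it sends $\chi_x$ to $\chi_{x'}$. Self-adjointness gives both conditions.

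Conversely, the functions in question are spanned by the sets $[x,x']$, which satisfy (1) by this computation, and by the cosets of $2\ell$ in the cells of $\ell$. The latter are theta divisors for $L_\ell$.

b) Adding $2^{n-1}u$ to $y$ or $y'$ changes $\langle r,r'\rangle$ by $2^{n-1}u\cdot(x+x')$ mod $2^n$. So $O_{x'}$ preserves $V_{n,\xi}$, and on $C_x$ it gives zero unless $\xi=x+x'$.

By (3), $P_{\ell,x}$ kills $g\in V_{n,\xi}$ unless $\xi\in\ell$. In that case, adding $2^{n-2}(\beta',\gamma')$ to $(\beta,\gamma)$ multiplies $P_{\ell,x}g$ by $-1$ to the power
$$(\gamma'+\beta\wedge\beta')(\xi_1\wedge x_1)+\xi_1\wedge\beta' .$$
Hence the images are orthogonal unless $n$, $\xi$ and $\{x,x+\xi\}$ agree. In particular each component $g$ of $f$ satisfies the equation.

If $\det\xi=1$, only the means $O_{x'}$ remain. Equality in the Cauchy–Schwarz inequality gives the hypothesis of 3.3, so $g=0$.

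Let $\det\xi=0$. Then $g$ vanishes on $C_x$ unless $x$ and $\xi$ lie on a line $\ell$. Put $\mu_\ell=P_{\ell,x}g+P_{\ell,x+\xi}g$. On $C_x$ we have $g=P^*_{\ell,x}\mu_\ell$, summed over the two lines if $x=\xi$.

For a fixed root, (3) is an affine line in $(\beta,\gamma)$-space with direction $(y_1,-1-\beta\wedge y_1)$. The function $\mu_\ell$ is a sum of additive characters of order $2^{n-1}$. Among the directions in a class mod 2, such a character is trivial on a proportion $2^{2-n}$ or on none. Therefore
$$\|P^*_{\ell,x}\mu_\ell\|^2\le2^{2-n}\|\mu_\ell\|^2,$$
with equality for $x=0$. Suppose that $g=0$ on $C_{x+\xi}$. For $x\neq\xi$ we get $\|g\|\le\frac12\|g\|$ on $C_x$. For $x=\xi$ the equality gives $\mu_\ell=0$ for both lines. In either case $g=0$ on $C_x$. □

For a syntheme $\Pi$, let $u_\Pi$ be $1$ on the second row of its grid, $-1$ on the third row, and $0$ elsewhere.

**3.5 Lemma.** *a) If $T'f=f$, then $f$ is a class function.*

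*b) Let $f\geq0$ be a solution with $T''f=f$, invariant under the reflections in its support. Then $f=\bar f+\sum c_\Pi u_\Pi$ with a class function $\bar f$. The synthemes with $c_\Pi\ne0$ have a pair in common.*

*Proof.* Part a) follows from 3.2.

In b), each block component $g$ satisfies $(O+\frac14A)g=-2g$. By 3.2 it belongs to a syntheme, and $g(r')=-g(r)$ for orthogonal roots in its pairs. Applying 3.3 twice shows that $g$ is constant on cells. So $g=c_\Pi u_\Pi$ and $n=2$.

If $c_\Pi\ne0$, the support contains roots $r,r'$ from two cells of one of the lower rows. Then $(r,r')\equiv2\bmod4$, so $(s_rs_{r'})^2$ lies in $G_1$ and represents $r\wedge r'$. It acts as $-1$ on $u_{\Pi'}$ whenever $\Pi'$ has no pair in common with $\Pi$. Thus the synthemes which occur meet pairwise, and this forces a common pair. □

## 4. Odd primes

Let $R$ be a Calabi–Yau system and $R_p$ its reduction modulo an odd prime $p$. We count roots up to sign. There are $p^2(p^2+1)/2$ of them mod $p$.

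If $R_p$ contains them all, then $p$ is not needed to define $R$. Indeed, the closure of the stabilizer of $R$ maps onto the simple group $\mathrm{PSp}(2,\mathbb F_p)$. Hence it maps onto $\mathrm{Sp}(2,\mathbb Z_p)$, because no proper closed subgroup of this group surjects mod $p$ [LSTX]. The simple group is not involved at any other prime, where the Sylow $p$-subgroups are abelian. By Goursat's lemma the closure contains $\mathrm{Sp}(2,\mathbb Z_p)$.

We use Mitchell's theorem ([Mi], [BHR]): a proper irreducible subgroup of $\Omega_5(\mathbb F_p)$ lies in a monomial group $2^4.S_5$, or in $S_6$, $A_7$ or $\mathrm{PSL}(2,\mathbb F_p)$ in its standard five-dimensional representation. These contain at most 25 of the $\sigma_r$. For $p=3$ only $2^4.A_5$ occurs, with five.

**4.1 Proposition.** *For $p\geq5$ the set $R_p$ contains all roots.*

*Proof.* The weight gives $\#R_p\geq\frac3{70}p^2(p^2+1)>p^2\ge25$. Each root of $R_p$ lies in, or is orthogonal to, any invariant subspace. An invariant plane would therefore give $\#R_p\le p^2$. So a proper $R_p$ lies in $v^\perp\cup\{\pm v\}$ for some $v\neq0$.

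We average $\epsilon$ over the stabilizer of $\pm v$ in $\mathrm O(L\otimes\hat{\mathbb Z})$. Let $x,y\in[0,1]$ be the resulting values on $\Delta_1,\Delta_4$ over $v^\perp$, and put $w=6x+18y$.

For $r\in\Delta_1$ with $r\not\equiv\pm v$, put $c=(r,v)/2$ and $\delta=c^2-q(v)$. Among the roots orthogonal to $r$, the proportion in $v^\perp$ is $1/(p-1)$ if $\delta$ is a nonzero square, and $1/(p+1)$ otherwise. The corresponding proportion for $B$ is $1/p$ if $\delta\neq0$. For $\delta=0$ it is $2/(p+1)$ if $c=0$ and $1/(p+1)$ if $c\ne0$.

If $q(v)=0$, equation (1) gives
$$3=\frac{12y}{p-1}+\frac wp,\qquad3+x=\frac{12y+2w}{p+1}.$$
Hence $x=3(3p-1)/(5p+5)>1$, which is impossible.

If $q(v)$ is a nonsquare, both kinds of $\delta$ occur with $c\neq0$. So $y=0$ and $3=w/p$. Then $c=0$ gives $x=0$, a contradiction.

If $q(v)=1$, the equation at $r\equiv v$ gives $12y\le4$. At another root with $c=1$ it gives $3\le(4+12+24/p^2)/(p+1)<3$. □

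**4.2 Proposition.** *The Calabi–Yau systems for which $R_3$ does not contain all roots are, up to conjugation, Nos. 18 and 19.*

*Proof.* Orthogonality on the 45 roots mod 3 is a strongly regular graph with eigenvalues $12,3,-3$, of multiplicities $1,20,24$. At the prime three, $A$ averages over the 32 other nonorthogonal roots, and $B$ is $\frac19+\frac89A$.

Average $\epsilon$ over these 45 classes in the 3-adic variable. Then (1) says that its three components are, in the 2-adic variable, a solution, a fixed vector of $T'$ and a fixed vector of $T''$.

Let $\epsilon_1,\epsilon_4$ be the 2-adic means over $\Delta_1,\Delta_4$, and let $n=\#R_3$. The weight gives $\sum(\epsilon_1+6\epsilon_4)=27$. By 3.1, $\epsilon_1-3\epsilon_4$ has no 20-component. Equivalently, it has the same sum on all 27 orthogonal frames. Each root lies in three frames. If $n\le8$, some frame misses $R_3$. Then $\sum\epsilon_1=9>n$, which is impossible.

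So $n\geq9$, and Mitchell's theorem gives $R_3\subset v^\perp\cup\{\pm v\}$. The roots in such a set form a system $A_5$, $D_4+A_1$ or $G(3,3,4)$. Hence $R_3$ is one of
$$A_4\ (10),\quad A_5\ (15),\quad D_4\ (12),\quad D_4+A_1\ (13),\quad G(3,3,4)\ (18),\quad J^\perp\ (9).$$
Let $C$ be $R_3$ without the summand $A_1$. Let $H$ be the subgroup of the closure of $W_R$ which is trivial at the prime two. We need two remarks.

(α) If $C\neq J^\perp$ and a root of $R\cap\Delta_1$ lies over $C$, then $H$ is transitive on the signed roots of $C$. Indeed, the reflections in $R\cap\Delta_1$ generate a pro-2 group at two. So $H$ contains, mod 3, the elements of order three in the group of $C$, and these act transitively.

(β) Fix the 2-adic component of a root. The 3-adic components in one signed residue class which complete it to a root of $R$ form an orbit of a pro-3 group, since $(\sigma_{r'}\sigma_r)^{1/2}$ maps $r$ to $r'$. So their density is $0$ or $3^{-j}$. If density one occurs over $C\neq J^\perp$, then $H$ contains the congruence subgroup of level three, since the spaces $r\wedge L$, $r\in C$, span $\Lambda^2(L/3L)$. Then all densities are $0$ or $1$. For $C=J^\perp$ the same conclusions hold with the coset $r+J$ in place of a residue class.

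Let $\epsilon'$ be the mean of $\epsilon$ over $C$, a function of the 2-adic variable. We regard its mean values on the pairs as a weighted graph. By invariance under transpositions, this is a disjoint union of complete graphs $K_m$ with constant weights.

*The cases $A_4,A_5$.* Since $9\nmid n$, the function $1_C$ has a 20-component. So $\epsilon_1=3\epsilon_4=9/n>1/3$ on $C$. By (α), (β) and 3.5, $\epsilon'$ is a class function with values $0,1$. By 3.1 its graph is regular with $45/n$ edges. So $n=15$, the graph is a syntheme, and we get No. 18.

*The case $C=D_4$.* Let $\epsilon''$ be the mean over $\pm v$. The components of dimension 20 and 24 are multiples of $f=3\epsilon'+\epsilon''$ and $g=3\epsilon'-\epsilon''$.

Suppose $\epsilon_1\le1/3$ on $C$. Then $f$ has mean at most $2$ on $\Delta_1$, hence at most $2/3$ on $\Delta_4$. This gives $\sum(\epsilon_1+6\epsilon_4)\le21$, which is too small. So (α) and (β) give $\epsilon'\in\{0,1\}$ and $\epsilon''\in\{0,\frac12,1\}$. As $f$ is a class function, so are both of these.

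The weight gives $5k(f)+3k(g)=270$. With 3.1 and $g\le f$ this implies
$$5\,\mathrm{mean}_tf(t)+3\min_tf(t)\geq18 .$$
The graph of $f$ is regular, and $f\le4$. For $3K_2$, $2K_3$ and $K_4+K_2$ the left side is at most $12$, $12$ and $16$. For $K_6$ the edge value lies in $[3/4,4/3]$, so it is $1$. Then $\epsilon'=1_{\Delta_1}$ and $\epsilon''=1_{\Delta_4}$, and the weight is two. So this case does not occur.

In the last two cases $1_C$ has no 20-component. Lemma 3.5 b) applies to $\epsilon'$, and its class part $\bar\epsilon$ satisfies
$$\bar\epsilon(t)+\Sigma\bar\epsilon(t)=27/n.\tag4$$

*The case $G(3,3,4)$.* The conclusion of (α) holds here even if $R\cap\Delta_1=\emptyset$. For then (4) forces the graph $K_5$ or $K_6$. The 2-adic group has only composition factors of order two and $A_5$ or $A_6$, while the 3-adic group is prosolvable. So their common quotient is a 2-group.

Hence $\epsilon'$ has values in $\mathbb Z[1/3]$. Choose $t$ separating the common pair in 3.5. Each syntheme has no pair or two pairs $s,s'\subset t$. If $c_\Pi\ne0$, then $\bar\epsilon(s)+c_\Pi$ and $\bar\epsilon(s')-c_\Pi$ are values of $\epsilon'$. So the left side of (4) lies in $\mathbb Z[1/3]$ and cannot be $3/2$.

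*The case $J^\perp$.* By (4), $\Sigma\bar\epsilon\geq2$ everywhere. So the graph is $K_4$, $K_4+K_2$, $2K_3$, $K_5$ or $K_6$. Equation (4) also excludes $\epsilon'\le1/3$, so $\epsilon'\in\{0,\frac12,1\}$ by (β).

For $K_5$ and $K_6$, Lemma 3.5 shows that no $u_\Pi$ occurs. Every root of an edge is then 2-adically orthogonal to some $r'\in R$. The element $\sigma_{r'}$ changes its 2-adic sign and preserves $r+J$. So $\epsilon'=1$ on the edges, contrary to (4).

In the other cases the triples containing only two edges force the value $1$ on $K_4$, or on both triangles. Then (4) leaves only $K_4$ together with the six triples which separate the remaining pair. This is No. 19.

Conversely, for Nos. 18 and 19 the function $1_C$ lies in $1+20$ and $1+24$ respectively. So they are solutions by 3.1. Closure under reflections and the cusp condition hold at each of the two primes separately. □

## 5. Systems without a triangle

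From now on $R$ is defined at the prime two. Let $G$ be the graph of the pairs which it meets. It is a disjoint union of complete graphs. If it has no triangle, we may assume $R\subset N$.

**5.1 Lemma.** *Let $M$ be spanned by $r\in R$ and by some roots $r'\in R$ with $(r,r')\equiv2\bmod4$ and with even mutual products. Then $R$ contains all roots in $r+2M$. In particular, if $R$ meets seven triples, it contains every triple it meets.*

*Proof.* Write $r'=cr+w$ with $w\perp r$ and $c$ odd, and put $g=(s_{r'}s_r)^{2^{j-1}}$. Then $g\equiv1\bmod 2^j$ on $M$, and $gr\equiv r+2^jw\bmod2^{j+1}M$. Using these elements for $j=1,2,\dots$ we move any root of $r+2M$ into $\mathbb Z_2r$. For the last statement, note that a hyperplane of $L^*/2L^*$ contains at most six triples. □

Let $S$ be the set of $x$ for which $R_x=R\cap C_x$ is not empty. The *cross* of $\xi$ is the union of the two lines through $\xi$.

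**5.2 Lemma.** *Let $R\subset N$ be a root system such that $\epsilon$ is a solution. If $S$ is not contained in a cross, then $R$ has period four. If $R$ has weight three and $S$ is not contained in a line, then $R$ has period four for a suitable choice of $N$.*

*Proof.* Suppose the exact period is $2^n\geq8$. By 3.4, a component in some $V_{n,\xi}$ is nonzero on two cells $C_x,C_{x+\xi}$. Let $M_x$ be spanned by the $R_{x'}$ with $x\cdot x'=0$. By 5.1, neither $M_x$ nor $M_{x+\xi}$ contains a vector $2(u,*)\in2N$ with $u\cdot\xi=1$.

A point $x'$ with $x'\cdot\xi=1$ is orthogonal to $x$ or to $x+\xi$, so it cannot belong to $S$. Hence $S$ lies in the cross of $\xi$ and contains $x$ and $x+\xi$. If $S$ lies in two crosses but in no line, it consists of two noncollinear points and possibly $0$, and this is impossible.

It remains to treat a single cross. We may assume that it consists of $\Delta_1$ and one pair $s$. Its span $N'$ lies in three lattices $N$, one for each syntheme through $s$. The generators $\delta$ of the three groups $2N/2N'$ are the nonzero elements of a plane $P$.

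The roots of $N'$ have three parts: the triples separating $s$, the other triples, and $s$. They consist of $3$, $4$ and $4$ cosets of $2N'$, of weights $1$, $\frac12$ and $\frac12$. Each part lies in a coset of $P$, and it is split into two cells $C_x,C_{x+\xi}$ by the cosets of $\delta$.

Let $P_1\subset P$ be spanned by the differences of roots of $R$ within the first part and within the second. Define $P_2$ likewise with the first and third parts. By the above, period four can fail only if $P_1$ or $P_2$ is a one-dimensional space not containing $\delta$. So a good $N$ exists unless $P_1,P_2$ are distinct and one-dimensional. In that case $R$ meets at most $1$, $2$ and $2$ cosets of the three parts. By its weight it is their union, and it has period four. □

**5.3 Proposition.** *The Calabi–Yau systems of this section are, up to conjugation, Nos. 1–15.*

*Proof.* If $S$ lies in a line, then $R\subset\Delta_1$ for some $L_\ell$. By 5.1 it consists of six triples. The cusp condition excludes the 15 complements of the quadruples $C_0$. Each of the other 195 sextuples contains such a quadruple. We obtain Nos. 1 and 2.

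So we may assume period four. Then $R$ is a root system if and only if $R_x$ is invariant under $y\mapsto y+2(x+x')$ for all $x'\in S$ with $x\cdot x'=0$.

By (3), the cusp condition over $\ell$ holds if, for some $x\in\ell$, the set $R_x$ meets all cosets of $2\ell$ in $C_x$. For $0\notin S$ this is also necessary, since all eight combinations of cosets in the three cells occur in (3). Together with 3.4 a), these criteria show that Nos. 1–15 are Calabi–Yau systems. It remains to show that there are no others.

*Let $0\in S$.* Every other $R_x$ is $\rho_x$, $\kappa_x$ or $C_x$. Since $S$ has two noncollinear points, 3.4 a) shows that $R_0=C_0$, or that $R_0=h$ and $S$ lies in the cross of $11$, up to symmetry. The first case gives Nos. 3 and 4.

In the second case the invariance conditions show that $R$ is No. 5 or a union of cosets of $2N'$. In the latter event, another of the three lattices $N$ makes $R_0$ full or empty.

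*Let $0\notin S$.* Call collinear points of $S$ neighbours. The coefficient $\hat\epsilon_x(x')$, $x\cdot x'=1$, vanishes unless $x'\in S$ and $x,x'$ have no common neighbour. The invariance conditions give the following.

- With three or more neighbours, $R_x=C_x$.
- With two neighbours in its row (column), $R_x$ is $C_x$ or $\rho_x$ ($\kappa_x$).
- With one neighbour in each direction, $R_x$ is $C_x$ or a half of $[x,x']$, for the only admissible $x'$.
- With one neighbour, $R_x$ is a union of quarters. Three characters can occur, two of which have $\eta\cdot x=1$. If the number of quarters is odd, all three coefficients are $\pm\frac14$.

By the cusp condition, $S$ meets every row and column. Suppose it contains a whole row. If it lies in a cross we get No. 6. Otherwise the row has weight at least $5/2$. This forces $S=\{11,12,13,21,32\}$ with $R_{21}$ a quarter, which is impossible because $33\notin S$.

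In the remaining cases $S$, viewed as a bipartite graph on the rows and columns, is a union of paths and cycles. Up to symmetry there are six possibilities. The rules above, 3.4 a) and the total weight three give:

| $S$ | consequence | Nos. |
|---|---|---|
| $11,22,33$ | all cells are full | 7 |
| $11,12,21,33$ | exactly two halves | 8, 10, 11 |
| $11,12,23,33$ | two halves, or three quarters of every cell | 9, 12, 15 |
| $11,12,21,22,33$ | weight at least four | none |
| $11,12,22,23,33$ | $C_{22}$ and four halves | 13 |
| $11,12,22,23,33,31$ | six halves | 14 |

In the second and third rows the cusp condition is used to exclude $\rho_{33}$ and $\kappa_{33}$, respectively the combinations $\rho_{11},\rho_{12}$ and $\kappa_{23},\kappa_{33}$. □

## 6. Systems with a triangle

Now let $G$ contain the triangle $123$. It contains no $K_5$. Otherwise $W_R$ would be transitive on the triples and on the edges, and the weight would lie in $5\mathbb Z[1/2]$.

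Two roots with odd product span a copy of $\mathfrak o=\mathbb Z_2[\zeta]$, $\zeta^2+\zeta+1=0$, with the norm form. The closed system which they generate contains the sixth roots of unity. Write $L=\mathfrak o\oplus L'$. We may assume
$$L'=\{(2z,z,2z,d,e)\},\qquad q=-3z^2-de,$$
and that $1$ has class $12$. Then $L'^*/2L'^*$ consists of the subsets of $\{4,5,6\}$.

The roots in the classes $12,13,23$ have the form $\alpha+2w$ with $\alpha\in\mathfrak o$, $w\in L'$. Let $R^\circ$ be the set of those in $R$, and $R^\circ_s$ its part of class $s$. Let $Y$ be spanned by their components $w$, and put $D=Y^*/L'^*$. Reflecting a suitable root of unity shows:
$$\text{if } 2\alpha+w\in R \text{ and }\alpha\text{ is a unit, then } w\in Y.\tag5$$

**6.1 Lemma.** *If $q$ takes an odd value on $Y$, then $R^\circ$ consists of all roots of $\mathfrak o+2Y$. Its weight is $6/\#D$.*

*Proof.* Reflection in a root of another class adds the components $w$ mod $2Y$. So every class of $Y/2Y$ occurs. Let $M$ be the span of $R^\circ_{12}$. By 5.1 this set is a union of cosets of $2M$. A root of class $12$ has $\alpha=\alpha_0+\alpha_1\sqrt{-3}$ with $\alpha_1\equiv2q(w)\bmod4$.

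Take $r=\alpha+2w\in R^\circ_{12}$ with $q(w)$ odd, and put $m=12q(w)$. Reflecting $r$ in $\zeta^{\mp1}\alpha+2w$ and rotating gives the roots $\alpha+m\zeta^{\pm1}\alpha-2(2-m)w$. We add $(2-m)r$ and rescale. This yields two elements of $R\cap\mathfrak o$ whose $\alpha_1$ are $0$ and $4$ mod $8$. Hence $R$ contains all units of norm one, and $4\sqrt{-3}\in M$.

So over each class of $Y/2Y$ there are at most two cosets, differing by $4\sqrt{-3}$. Let $r\in R^\circ$ lie over this class. Choose units $u,u'$ of norm one with $(u,r)$ odd and $u'\equiv5u\bmod8$. After a rotation, $s_ru$ and $s_ru'$ become roots $r_1,r_2\in R^\circ_{12}$ over the class, with $r_2-5r_1\in8\mathfrak o+16Y$. This difference is not in $8\mathbb Z_2[\sqrt{-3}]+16Y$, since $25\not\equiv1\bmod16$. Hence $r_2\equiv r_1+4\sqrt{-3}\bmod2M$. □

**6.2 Lemma.** *Let $v\in L'$ with $v/4\in Y^*$.*

*a) $q(v)\not\equiv2\bmod4$.*

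*b) If $q(v)$ is odd, then $v/8\notin Y^*$.*

*c) If $q(v)\equiv3\bmod4$ and $v$ has class $56$, then $34$ is an edge of $G$.*

*d) $v/2$ does not represent a one-element subset in $L'^*/2L'^*$.*

*Proof.* Choose $N$ containing $v=(\eta,b)$ and the class $12$, and let $C_x$ contain the root $1$. Then $b\equiv\eta\cdot x\bmod2$ and $q(v)=2\det\eta+b^2$.

The function $\psi_v=\cos(2\pi(v,\cdot)/8)$ equals $1$ on $R^\circ$, and it equals $\chi_\eta$ on $C_x$. In the cases considered it lies in blocks supported in $N$. The sum of the components of $\epsilon$ in such blocks is a solution, to which 3.4 applies.

Part a) follows from the first condition in 3.4 a). Part c) follows from the second, since the partner cell $\eta+x$ lies in the class $34$. For b), note that $\psi_{v/2}$ on $C_x$ lies in $V_{3,\eta+x}$, where $(\eta+x)\cdot x=1$, and use 3.4 b).

For d), let $v/2$ represent $\{4\}$. By 3.4 a), the component of $\epsilon$ in the block $\{12,4,124\}$ is nonzero on $124$. So $R$ has a root $2\alpha+w$ with $\alpha$ a unit and $w\equiv v\bmod4L'^*$. Then $(v,w)\equiv2\bmod4$, contrary to (5). □

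By d) and b), if an element of order two in $D$ corresponds to an odd subset, then $\#D=2$.

**6.3 Proposition.** *The Calabi–Yau systems of this section are, up to conjugation, Nos. 16 and 17.*

*Proof.* Among the maximal even lattices containing $R$, choose $L$ such that $R^\circ$ has the largest weight. Subject to this, let $D$ be noncyclic if possible. If $\#D\le2$, then $R=R^\circ$ by 6.1, and the cusp condition fails for the syntheme $14|25|36$. So $\#D\geq4$.

*Suppose that $D$ has an element $v/4$ of order four.* We may assume that $v\in L'$ has class $56$.

First assume that $G$ has no edge between $\{1,2,3,4\}$ and $\{5,6\}$, and that $q(v)\equiv0$ or $1\bmod4$. Choose $v_0\equiv v\bmod2L'^*$ with $4\mid q(v_0)$. The neighbouring lattice
$$L^\sharp=\{r\in L;\ 2\mid(r,v)\}+\mathbb Z_2\,v_0/2$$
contains $R$ and $Y$, so by maximality it has the same $Y$. In its group $D^\sharp$ the element $v/4$ has order two. For $q(v)\equiv1$ it corresponds to an odd subset, so $\#D=\#D^\sharp=2$, which is impossible. For $q(v)\equiv0$ the group $D^\sharp$ is noncyclic, since $L'^*$ supplies a second element of order two.

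If $D$ is noncyclic, we may change $v$ by $2L'$, and hence $q(v)$ by $2$ mod $4$. By 6.2 a) both odd values occur. The value $3$ makes $34$ an edge. Then the assumption on $G$ holds, and the value $1$ is impossible.

So $D$ is cyclic. Then $12|34|56$ is the only syntheme for which $R_{12}^\circ$ lies in a single cell. It is therefore fixed by the transpositions of $G$ which fix $12$, and the assumption on $G$ holds. By the choice of $L$ we get $q(v)\equiv3$, and $\#D=4$ by 6.2 b).

Up to isometry, $Y$ is given by $4\mid d+e$. The graph contains $K_4$, with six classes of weight $1/2$, and these exhaust $R$. By 3.4 a), $R^\circ_{12}$ and the part of class $34$ form a set $[x,x']$. So $R$ is unique.

The root system No. 16 has this $Y$. It contains an $A_3$, spanned by $(1,0,-1,0,0)$, $(1,1,0,0,0)$ and $(1,1,1,1,-1)$. So it is the union of three such sets $[x,x']$, and hence a solution. The first of them meets $J^\perp$ whenever the syntheme of $J$ contains $12$ or $34$. This gives the cusp condition.

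*Otherwise $D=(\mathbb Z/2\mathbb Z)^2$ and $Y=2L'^*$.* Then $R^\circ$ is the first set in No. 17. It consists of three theta divisors. So $R'=R\setminus R^\circ$ is a solution of weight $3/2$. For each syntheme through $12$, the set $R^\circ_{12}$ lies in one cell, so it misses some $J^\perp$ with that syntheme.

If $G\supset K_4$, these six classes exhaust $R$, and the cusp condition fails at $12|35|46$. A second triangle has weight at least $3/2$ by what we have proved, and then the cusp condition fails at $14|25|36$. So $G$ has at most one further edge.

The triples met by $R$ form a union of the $S_3$-orbits $\{123\}$, $\{i45\}$, $\{i46\}$, $\{i56\}$, where $i\le3$. There are at most six of them by 5.1.

Suppose that none of them separates $56$. The synthemes $12|34|56$ and $12|36|45$ force the pair $56$ and the triples $i56$ to occur. By (5), the solution $R\cap N=R'\cup R^\circ_{12}$ meets exactly the cells $11,12,21,33$. Here $C_{11}$ consists of the triples $156,256$, and $C_{12}$ of $356,123$. By 5.2 the period is four. At most one of these two cells can be matched with $33$, so the other is met in whole triples. Then $R'$ contains all three $i56$ and part of $56$. Its weight exceeds $3/2$, a contradiction.

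Hence two orbits of length three occur. After an isometry of $L'$ they are the six triples with $4\mid d$. We apply 5.1 to $R\cap\Delta_1$ and a suitable $R_s^\circ$, whose span contains $(0,0,0,4,0)$. It shows that $R\cap\Delta_1$ is a union of halves of triples, defined by $d\bmod8$. By its weight, $R'$ consists of one half of each.

Invariance under $S_3$ leaves $d\equiv0$, $4$, $2e$ or $2e+4\bmod8$. The last two give a character with $\det\eta=1$ on $C_0$, contrary to 3.4 a). The first two are solutions by 3.4 a), and they are isometric under $\mathrm O(L')$. This is No. 17.

It is closed under reflections, since the products with $\Delta_1$ are even. For the cusp condition, if $d(J)\not\subset4\mathbb Z_2$, then $J^\perp$ contains a root of $R'$. Otherwise $4\mid d$ on $J^\perp$, and we can adjust $e$ and $a+b+c$ by vectors of $J$ to reach $R^\circ$.

Finally, both systems are invariant under $\mathrm{SO}(\mathfrak o)$, whose spinor norms are all the units. By strong approximation, the 2-adic isometries used above can be replaced by global ones. □

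## 7. Desingularization

We use three results from [FS2]. Crepant resolutions of a threefold exist if they exist locally (Lemma 4.2, after Roan). They exist for three-dimensional Gorenstein quotient singularities (Theorem 4.3). They exist for the quotient of the node $x_1x_4=x_2x_3$ by $(x_1,x_2,x_3,x_4)\mapsto(x_2,x_4,x_1,x_3)$ (Sect. 5).

Let $R$ be a Calabi–Yau system and $\omega=F_R\,dz_0\wedge dz_1\wedge dz_2$. Each $\sigma_r$, $r\in R$, preserves the divisor of $\omega$, and it fixes $\omega$ because the zero along $H_r$ is simple. The group $\Gamma_R$ preserves the lattice spanned by $R$. Its normal subgroup $W_R$ has finite index by Margulis' normal subgroup theorem.

**7.1 Proposition.** *If $W_R\subset\Gamma\subset\Gamma_R$, then $X_\Gamma$ has a Calabi–Yau desingularization.*

*Proof.* The form $\omega$ has no zeros on the regular locus, and every smooth model has $b_1=0$. So we need only local crepant resolutions. Interior points are quotient singularities.

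Near a point of a one-dimensional boundary component, divide first by the unipotent group. This gives a family of cones over elliptic curves. By the cusp condition, $\Gamma$ contains a reflection which acts as $-1$ on these curves and trivially on the fibre over one fixed point. The quotient is a locally trivial family of cones over $P^1$ with at most three orbifold points, all of order two. These are quotient singularities, and so are their finite quotients.

Now consider a zero-dimensional cusp. Let $W_\infty$ be the subgroup of its stabilizer $\Gamma_\infty$ generated by reflections. The mirrors through the cusp cut the cone of imaginary parts into chambers. Far out over an open chamber, $F_R$ has no zeros. So its leading Fourier index is the same throughout the chamber. This index is positive definite, so the chamber has finite stabilizer in the linear part of $\Gamma_\infty$. Hence $W_\infty$ has finite index, and the chamber has finitely many walls.

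The mirrors over the $i$-th wall are given by $u_i=1$, where $u_i$ is an exponential with $|u_i|<1$ over the chamber. Let $e^\lambda$ run through the exponentials invariant under the translations of $W_\infty$. The reflections in the walls act by
$$s_ie^\lambda=e^\lambda u_i^{\lambda_i},\qquad s_iu_j=u_ju_i^{-a_{ij}},$$
with integers $\lambda_i$ and a generalized Cartan matrix $(a_{ij})$.

Let $\varpi_i$ be its fundamental weights. Put $\varphi_i=\sum_\mu u^{\varpi_i-\mu}$, summed over the Weyl orbit of $\varpi_i$, where $\varpi_i-\mu$ is written in the simple roots. This is a power series in the $u_j$ with coefficients $0$ and $1$, and $s_j\varphi_i=u_j^{-\delta_{ij}}\varphi_i$. It converges absolutely over the chamber, hence over all chambers, and by convexity on $\mathbb H_2$.

For $\lambda$ in the monoid $\Lambda^+$ defined by $\lambda_i\geq0$ for all $i$, the functions
$$E_\lambda=e^\lambda\prod\varphi_i^{\lambda_i}$$
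are $W_\infty$-invariant and multiplicative in $\lambda$. Filter the local ring of the cusp of $W_\infty$ by the valuation belonging to an interior rational ray of the chamber. The leading terms of invariant series lie in $\mathbb C[\Lambda^+]$, and $E_\lambda$ has leading term $e^\lambda$. By the theorem of Izumi and Rees [Re], this filtration defines the maximal-adic topology. So the $E_\lambda$ identify the completions, and hence the germ, with that of the toric variety $\mathrm{Spec}\,\mathbb C[\Lambda^+]$.

The finite group $\Gamma_\infty/W_\infty$ permutes the $\varphi_i$, so it normalizes the torus. Divide by its intersection with the torus. Because of $\omega$ we get a Gorenstein toric germ, given by a lattice polygon, on which the remaining group acts faithfully.

Take the Delaunay subdivision of the polygon for an invariant metric. It consists of unit triangles and unit parallelograms. So it gives an equivariant crepant modification with only nodes. The stabilizer $K$ of a node embeds into the symmetry group of a square.

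A reflection through the midpoints of two edges would act with determinant $-1$ on $x_1,\dots,x_4$ and fix $x_1x_4-x_2x_3$. It would change the sign of $\omega$, so it does not occur. If $K$ preserves both diagonals, it acts on a small resolution, and only quotient singularities remain. Otherwise $K$ is cyclic of order four. After rescaling, it is the group quoted from [FS2]. □

The theorem of the introduction now follows. Necessity is 2.2 together with 4.1, 4.2, 5.3 and 6.3. Sufficiency is 2.1 and 7.1.

## References

[BHR] Bray, J., Holt, D., Roney-Dougal, C.: *The maximal subgroups of the low-dimensional finite classical groups,* Cambridge University Press (2013)

[BN] Barth, W., Nieto, I.: *Abelian surfaces of type (1,3) and quartic surfaces with 16 skew lines,* J. Algebraic Geometry **3** (1994)

[CFS] Cynk, S., Freitag, E., Salvati Manni, R.: *The geometry and arithmetic of a Calabi–Yau Siegel threefold,* arXiv:1004.2997

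[Fr] Freitag, E.: *Siegelsche Modulfunktionen,* Springer (1983)

[FS1] Freitag, E., Salvati Manni, R.: *Some Siegel threefolds with a Calabi–Yau model,* Ann. Scuola Norm. Sup. Pisa (5) **9**, 833–850 (2010)

[FS2] Freitag, E., Salvati Manni, R.: *Some Siegel threefolds with a Calabi–Yau model II,* arXiv:1001.0324

[FS3] Freitag, E., Salvati Manni, R.: *On Siegel threefolds with a projective Calabi–Yau model,* Commun. Number Theory Phys. **5**, 713–750 (2011)

[GC] Gritsenko, V., Cléry, F.: *The Siegel modular forms of genus 2 with the simplest divisor,* arXiv:0812.3962

[GM] Goresky, M., MacPherson, R.: *Stratified Morse theory,* Springer (1988)

[GN] Gritsenko, V., Nikulin, V.: *Automorphic forms and Lorentzian Kac–Moody algebras II,* arXiv:alg-geom/9611028

[Gr] Gritsenko, V.: *Reflective modular forms in algebraic geometry,* arXiv:1005.3753

[Ig] Igusa, J.: *A desingularization problem in the theory of Siegel modular functions,* Math. Ann. **168** (1967)

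[Lo] Looijenga, E.: *Invariant theory for generalized root systems,* Invent. Math. **61** (1980)

[LSTX] Landesman, A., Swaminathan, A., Tao, J., Xu, Y.: *Lifting subgroups of symplectic groups over $\mathbb Z/\ell\mathbb Z$,* arXiv:1607.04698

[Me] Mennicke, J.: *Zur Theorie der Siegelschen Modulgruppe,* Math. Ann. **159** (1965)

[Mi] Mitchell, H. H.: *The subgroups of the quaternary abelian linear group,* Trans. Amer. Math. Soc. **15** (1914)

[Re] Rees, D.: *Izumi's theorem,* in: Commutative algebra, MSRI Publ. **15**, Springer (1989)
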